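\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Construction of Functional Tilings\\ Violating the Coven--Meyerowitz Condition (T2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss, Londner, Matolcsi and Somlai proved that for primes $p<q<p^2$ the group $\ZZ_{p^4q^2}$ has a functional tiling by two nonnegative, positive definite step functions, each satisfying the Coven--Meyerowitz condition (T1) and violating (T2). We give a simpler proof with a new pair of functions. Each is a sum of three terms that are visibly fixed by the normalized Fourier transform, so it only remains to read off its values. The construction works for all primes $p<q$, which shows that the hypothesis $q<p^2$ is unnecessary.
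\end{abstract}

\section{Introduction}

\subsection{Tilings and the Coven--Meyerowitz conditions}

Every tiling of $\ZZ$ by translates of a finite set is periodic \cite{New}, and so comes from an identity $\one_A\ast\one_B=\one_{\ZZ_M}$ in a finite cyclic group. Coven and Meyerowitz \cite{CM} studied such tilings through two conditions on cyclotomic divisors. We recall them in the form used for functions in \cite{KLMS}.

The \emph{mask polynomial} and the \emph{Fourier transform} of $f:\ZZ_M\to\RR$ are
\[
F(X)=\sum_{z=0}^{M-1}f(z)X^z,\qquad \hat f(\xi)=F(e^{-2\pi i\xi/M})\quad(\xi\in\ZZ_M).
\]
Writing $\Phi_m$ for the $m$-th cyclotomic polynomial, we have for every $m\mid M$
\begin{equation}\label{cyc}
\Phi_m\mid F\iff \hat f\text{ vanishes on the elements of order $m$ in }\ZZ_M.
\end{equation}
Let $S_F$ consist of the prime powers $m>1$ with $m\mid M$ and $\Phi_m\mid F$. The two conditions are:
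\begin{itemize}
\item[(T1)] $F(1)=\prod_{m\in S_F}\Phi_m(1)$;
\item[(T2)] $\Phi_{m_1\cdots m_k}\mid F$ whenever $m_1,\dots,m_k\in S_F$ are powers of distinct primes.
\end{itemize}
Here $\Phi_m(1)=p$ when $m$ is a power of the prime $p$.

For sets, it is shown in \cite{CM} that the two conditions together imply tiling, that all tiles satisfy (T1), and that tiles whose size has at most two prime factors satisfy (T2). The necessity of (T2) for all tiles is known as the Coven--Meyerowitz conjecture. See \cite{LaLo} for progress with three primes, and the recent preprint \cite{Pra} for an announced proof of the general case.

\subsection{Functional pd-tilings}

Weak tilings, in which one of the two sets is replaced by a nonnegative weight, originate in the work of Lev and Matolcsi \cite{LM}. Their positive definite (pd) version comes from \cite{KMMS}. The following notions from \cite{KLMS} allow both factors to be weights.

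\begin{definition}
A \emph{functional pd-tiling} of $\ZZ_M$ is a pair of functions $f,g:\ZZ_M\to\RR$ with
\[
f(0)=g(0)=1,\qquad f,\ g,\ \hat f,\ \hat g\ge0,\qquad f\ast g=\one_{\ZZ_M}.
\]
A \emph{step function} on $\ZZ_M$ is a function whose value at $z$ depends only on $\gcd(z,M)$, or equivalently only on the order of $z$.
\end{definition}

Kiss, Londner, Matolcsi and Somlai \cite{KLMS} asked whether (T1) forces (T2) in a functional pd-tiling by step functions. Their main theorem answers this negatively: it is the case $q<p^2$ of the following statement.

\begin{theorem}\label{main}
For any primes $p<q$ and $M=p^4q^2$, the group $\ZZ_M$ has a functional pd-tiling $(f,g)$ by step functions whose mask polynomials $F$ and $G$ both satisfy (T1) and both violate (T2).
\end{theorem}

From \cite{KLMS} we take the idea of looking for two nonnegative Fourier eigenfunctions whose supports meet only at $0$. There the functions are given by tables of rational expressions in $p$ and $q$. The substance of the proof is the eigenfunction property, a system of thirty identities whose verification by Ramanujan sums is left to the reader. Our functions, defined in \eqref{deff} and \eqref{defg}, are eigenfunctions by their form, and none of these identities has to be checked. The argument is self-contained and uses only the Fourier transform of the indicator function of a subgroup.

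Two recent papers treat the related situation in which one factor is a set. Kiss, Marshall, Matolcsi and Somlai \cite{KMaMS} construct nonnegative weak complements of tiles that satisfy (T1) but not (T2); their explicit examples are not positive definite. Fan and Kiss \cite{FK} prove that every set that pd-tiles $\ZZ_{p^aq^b}$ is a tile. Neither of these results gives Theorem \ref{main}.

Section \ref{sec2} records two standard properties of the Fourier transform. Section \ref{sec3} contains the proof of Theorem \ref{main} and a comparison with the example of \cite{KLMS}. A numerical instance is given in the Appendix.

\section{The Fourier transform of step functions}\label{sec2}

The facts in this section are classical. Step functions on $\ZZ_N$ are known in number theory as even functions modulo $N$; see \cite{TH} for an account.

For a function $h$ on $\ZZ_N$ put $\tilde h=\hat h/\sqrt N$, and call $h$ \emph{self-dual} if $\tilde h=h$. For $d\mid N$ let $e_d$ be the indicator function of the subgroup of order $d$, that is, of the elements whose order divides $d$. The functions $e_d$ span the step functions. The sum $\hat e_d(\xi)=\sum_{k=0}^{d-1}e^{-2\pi ik\xi/d}$ equals $d$ if $d\mid\xi$ and $0$ otherwise, so
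\begin{equation}\label{sub}
\tilde e_d=\frac{d}{\sqrt N}\,e_{N/d}.
\end{equation}

We write step functions on $\ZZ_{p^4}$ and $\ZZ_{q^2}$ as vectors $a=(a_0,\dots,a_4)$ and $A=(A_0,A_1,A_2)$, where $a_i$ is the value at order $p^i$ and $A_j$ is the value at order $q^j$. Let $a\otimes A$ be the step function on $\ZZ_{p^4q^2}$ with value $a_iA_j$ at order $p^iq^j$.

\begin{lemma}\label{lem}
The map $h\mapsto\tilde h$ is a linear involution of the space of step functions on $\ZZ_N$. In particular, $h+\tilde h$ is self-dual for every step function $h$. Moreover, $\widetilde{a\otimes A}=\tilde a\otimes\tilde A$ for $a$ and $A$ as above.
\end{lemma}

\begin{proof}
By linearity it suffices to consider indicator functions of subgroups. Applying \eqref{sub} twice returns $e_d$. For $a=e_{p^i}$ and $A=e_{q^j}$ we have $a\otimes A=e_{p^iq^j}$, and by \eqref{sub} both sides of the last identity equal $p^{i-2}q^{j-1}e_{p^{4-i}q^{2-j}}$.
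\end{proof}

\section{Self-dual tilings violating the (T2) condition}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Consider three step functions $u,v,w$ on $\ZZ_{p^4}$ and two step functions $U,V$ on $\ZZ_{q^2}$, with transforms given by \eqref{sub}:
\begin{align*}
u&=e_{p^2}=(1,1,1,0,0), & \tilde u&=u,\\
v&=e_{p^3}-e_{p^2}=(0,0,0,1,0), & \tilde v&=pe_p-e_{p^2}=(p-1,\,p-1,\,-1,\,0,\,0),\\
w&=\tfrac1p(e_{p^4}-e_{p^3})=(0,0,0,0,\tfrac1p), & \tilde w&=pe_1-e_p=(p-1,\,-1,\,0,\,0,\,0),\\
U&=e_q=(1,1,0), & \tilde U&=U,\\
V&=e_{q^2}-e_q=(0,0,1), & \tilde V&=qe_1-e_q=(q-1,\,-1,\,0).
\end{align*}
By Lemma \ref{lem}, the following three functions are self-dual:
\begin{gather*}
s=\tfrac1p(u+v+\tilde v)=(1,1,0,\tfrac1p,0),\qquad
t=w+\tilde w=(p-1,-1,0,0,\tfrac1p),\\
W=\tfrac1q(U+V+\tilde V)=(1,0,\tfrac1q).
\end{gather*}
Define step functions on $\ZZ_M$ by
\begin{align}
f_0&=(w\otimes V+\tilde w\otimes\tilde V)+(p-1)\,s\otimes U+(q-p)\,u\otimes W,\label{deff}\\
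g_0&=(v\otimes V+\tilde v\otimes\tilde V)+(q-1)\,u\otimes U+(q-p)\,t\otimes U.\label{defg}
\end{align}
In each formula the first term has the form $h+\tilde h$, and the other two are multiples of products of self-dual functions. Hence $f_0$ and $g_0$ are self-dual, again by Lemma \ref{lem}.

Their values at order $p^iq^j$ are listed below. Row $j$ is obtained by replacing $U,V,\tilde V,W$ by their $j$-th entries, which gives the vector in the last column.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c||c|c|c|c|c||l}
f_0 & 1 & p & p^2 & p^3 & p^4 & \\ \hline\hline
1 & p(q-1) & 0 & q-p & \frac{p-1}{p} & 0 & (q-1)\tilde w+(p-1)s+(q-p)u\\ \hline
q & 0 & p & 0 & \frac{p-1}{p} & 0 & -\tilde w+(p-1)s\\ \hline
q^2 & \frac{q-p}{q} & \frac{q-p}{q} & \frac{q-p}{q} & 0 & \frac1p & w+\frac{q-p}{q}\,u
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c||c|c|c|c|c||l}
g_0 & 1 & p & p^2 & p^3 & p^4 & \\ \hline\hline
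1 & p(q-1)+(p-1)(q-p) & q(p-1) & 0 & 0 & \frac{q-p}{p} & (q-1)(\tilde v+u)+(q-p)t\\ \hline
q & p(q-p) & 0 & q & 0 & \frac{q-p}{p} & -\tilde v+(q-1)u+(q-p)t\\ \hline
q^2 & 0 & 0 & 0 & 1 & 0 & v
\end{array}
\]
Since $1<p<q$, every entry not displayed as $0$ is positive. The only position at which both tables are positive is that of order $1$.

Put $f=f_0/f_0(0)$ and $g=g_0/g_0(0)$. These are nonnegative step functions with $f(0)=g(0)=1$ and $fg=\one_{\{0\}}$. Self-duality gives $\hat f=\sqrt M f\ge0$ and $\hat g=\sqrt M g\ge0$. Therefore
\[
\widehat{f\ast g}=\hat f\,\hat g=Mfg=M\one_{\{0\}}=\widehat{\one_{\ZZ_M}},
\]
and $(f,g)$ is a functional pd-tiling.

By \eqref{cyc} and self-duality, $\Phi_m\mid F$ exactly when $f$ vanishes at order $m$, and likewise for $G$. The first row and the first column of each table thus give
\[
S_F=\{p,\,p^4,\,q\},\qquad S_G=\{p^2,\,p^3,\,q^2\}.
\]
As $F(1)=\hat f(0)=p^2q$ and $G(1)=\hat g(0)=p^2q$, both polynomials satisfy (T1). Finally, $f$ is positive at order $pq$ and $g$ is positive at order $p^3q^2$. So $\Phi_{pq}\nmid F$ and $\Phi_{p^3q^2}\nmid G$, and both polynomials violate (T2).
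\end{proof}

Each coefficient in \eqref{deff} and \eqref{defg} is chosen to create one zero. The first term of $f_0$ is negative only at orders $q$ and $p$, and the next two terms cancel these values in turn. In $g_0$, the second term cancels the negative value at order $p^2$. The sum of the first two terms is then nonnegative, and outside the origin it overlaps with $f_0$ only at order $pq$. The last term removes this overlap.

The pair $(f,g)$ is related to the one in \cite{KLMS}: the two functions called $g$ differ only at the orders $p^2q$, $p^3q$, $p^2q^2$ and $p^3q^2$. The elements of the first three of these orders change sides between the supports of $f$ and $g$. In \cite{KLMS} the value of $f$ at order $p^2q$ is a positive multiple of $p^2-q$, which is why $q<p^2$ is assumed there. Here that value is $0$.

\section*{Appendix}

The smallest case with $q>p^2$ is $p=2$, $q=5$, $M=400$. With rows indexed by $1,5,25$ and columns by $1,2,4,8,16$, the functions are
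\[
f=\frac1{80}\begin{pmatrix}80&0&30&5&0\\0&20&0&5&0\\6&6&6&0&5\end{pmatrix},
\qquad
g=\frac1{22}\begin{pmatrix}22&10&0&0&3\\12&0&10&0&3\\0&0&0&2&0\end{pmatrix}.
\]
Both have total weight $20$. We have $S_F=\{2,16,5\}$ but $\Phi_{10}\nmid F$, and $S_G=\{4,8,25\}$ but $\Phi_{200}\nmid G$.

\end{document}
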